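\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{A folding proof of the Holmes--Holroyd--Ram\'irez cyclic-product conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the greedy circular arrangement maximises the sum of all products of $r$ consecutive entries. Sorting the entries across a mirror of the circle never decreases this sum, and repeating the operation produces the greedy arrangement.
\end{abstract}

\section{The conjecture}

Fix $m\ge2$ and numbers $a_0\ge a_1\ge\cdots\ge a_{m-1}>0$. A \emph{circular arrangement} is a vector $z=(z_v)_{v\in\Z/m\Z}$ listing these numbers in some order. For $1\le r\le m$, put
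\[
P_r(z)=\sum_{k\in\Z/m\Z}z_kz_{k+1}\cdots z_{k+r-1}.
\]
The \emph{greedy} arrangement $a^G=(a_0,a_2,a_4,\dots,a_5,a_3,a_1)$ assigns $a_0,a_1,a_2,\dots$ in turn to the positions
\begin{equation}\label{eq:order}
0,\;-1,\;1,\;-2,\;2,\;\dots\pmod m.
\end{equation}

\begin{theorem}\label{thm:main}
If $1\le r\le m$ and $z$ is any circular arrangement, then
\[
P_r(z)\le P_r(a^G).
\]
\end{theorem}

This is Conjecture~5 of Holmes, Holroyd and Ram\'irez \cite{HHR}, who settled the cases $r\le3$ and $r\ge m-3$. Two full proofs appeared in 2026. Raposo \cite{Rap} uses induction on both $m$ and $r$, together with an optimal-ordering theorem from reliability theory. Ivanisvili and Zhang \cite{IZ} obtain a stronger majorisation statement from an isoperimetric inequality for Lipschitz sequences. The proof below gives that statement too, using only the triangle inequality and convexity.

Our tool is the classical two-point rearrangement, or polarisation, used on spheres by Baernstein and Taylor \cite{BT} and on graphs, including cycles, by Pruss \cite{Pru}. The closest earlier argument is that of Cassel, Mannor and Tennenholtz \cite{CMT}, who solved the corresponding problem on a path by sorting across a mirror and pairing each window with its image. Lemmas~\ref{lem:fold} and~\ref{lem:sort} are cyclic counterparts of their Lemmas~10 and~12. The point of this note is that the method settles the cyclic conjecture at once: on a circle every window has a mirror image, so there are no boundary terms. No result from these papers is assumed.

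\section{A convex generalisation}

Let $x_0\ge\cdots\ge x_{m-1}$ be real numbers, with greedy arrangement $x^G$. Fix $r\in\{1,\dots,m\}$ and a convex function $\varphi:\R\to\R$. The \emph{windows} are the sets $W_k=\{k,\dots,k+r-1\}\subset\Z/m\Z$. For a circular arrangement $b$ of the $x_i$, define
\[
b(W)=\sum_{v\in W}b_v,
\qquad
F(b)=\sum_{k\in\Z/m\Z}\varphi\bigl(b(W_k)\bigr).
\]

\begin{theorem}\label{thm:convex}
Every circular arrangement $b$ satisfies $F(b)\le F(x^G)$.
\end{theorem}

Taking $x_i=\log a_i$ and $\varphi=\exp$ gives Theorem~\ref{thm:main}.

The majorisation in \cite[Theorem~2.1]{IZ} follows in the standard way. For $1\le s\le m$, let $t$ be the $s$th largest window sum of $x^G$, and take $\varphi(u)=\max(u-t,0)$. Any $s$ of the window sums of $b$ add up to at most $st+F(b)\le st+F(x^G)$, which is the total of the $s$ largest window sums of $x^G$. For $s=m$, both totals equal $r\sum_ix_i$.

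It remains to prove Theorem~\ref{thm:convex}. Since $F$ is constant when $r=m$, we assume $r<m$.

\section{Folds}

Draw the elements of $\Z/m\Z$, in their natural order, as equally spaced \emph{vertices} on a circle in the plane, and let $d$ denote Euclidean distance. Let $\ell$ be the perpendicular bisector of two distinct vertices $p,q$, and write $y'$ for the mirror image of a point $y$ in $\ell$. On vertices the reflection is $v'=p+q-v\pmod m$, so it permutes the vertices and also the windows.

Let $H$ be one of the two open half-planes bounded by $\ell$. The \emph{fold} of $b$ towards $H$ is the arrangement $b^*$ obtained by exchanging $b_v$ and $b_{v'}$ for every vertex $v\in H$ with $b_v<b_{v'}$. In other words, the larger entry of each mirror pair goes to $H$.

\begin{lemma}\label{lem:fold}
If $b^*$ is a fold of $b$, then $F(b)\le F(b^*)$.
\end{lemma}

\begin{lemma}\label{lem:sort}
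Every arrangement can be turned into $x^G$ by finitely many folds.
\end{lemma}

Together these give Theorem~\ref{thm:convex}, because $F$ never decreases along a sequence of folds leading from $b$ to $x^G$. We prove them in turn.

\section{Mirror windows}

\begin{proof}[Proof of Lemma~\ref{lem:fold}]
Let $W$ be a window, $W'$ its mirror image, and $D=W\setminus W'$. Then $D$ lies on one side of $\ell$. Indeed, $W$ consists of the vertices within some distance $\delta$ of the midpoint $c$ of its arc, and $W'$ of those within $\delta$ of $c'$. So each $v\in D$ has $d(v,c)\le\delta<d(v,c')$, which puts $v$ on the same side of $\ell$ as $c$.

Since $W'\setminus W$ is the mirror image of $D$,
\[
b(W)+b(W')=\sum_{v\in W}(b_v+b_{v'}),
\qquad
b(W)-b(W')=\sum_{v\in D}(b_v-b_{v'}).
\]
Folding changes neither $b_v+b_{v'}$ nor $|b_v-b_{v'}|$. As $D$ lies on one side of $\ell$, the differences $b^*_v-b^*_{v'}$ with $v\in D$ are all nonnegative or all nonpositive. Hence $b^*(W)+b^*(W')=b(W)+b(W')$, while
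\[
\bigl|b^*(W)-b^*(W')\bigr|
=\sum_{v\in D}|b_v-b_{v'}|
\ge\bigl|b(W)-b(W')\bigr|.
\]
For fixed $u$, the function $t\mapsto\varphi(u+t)+\varphi(u-t)$ is even and convex, hence nondecreasing in $|t|$. Therefore
\[
\varphi\bigl(b^*(W)\bigr)+\varphi\bigl(b^*(W')\bigr)
\ge
\varphi\bigl(b(W)\bigr)+\varphi\bigl(b(W')\bigr).
\]
Summing over all windows $W$ gives $2F(b^*)\ge2F(b)$.
\end{proof}

\section{Distance from a pole}

\begin{proof}[Proof of Lemma~\ref{lem:sort}]
Let $o$ be the point of the circle one quarter of a step from vertex $0$ towards vertex $-1$. Measured along the circle, the vertices \eqref{eq:order} lie $\frac14,\frac34,\frac54,\dots,\frac{2m-1}4$ steps from $o$, all less than a half-turn. Thus \eqref{eq:order} lists the vertices in strictly increasing order of $d(o,v)$, and $x^G$ is the only arrangement whose entries are nonincreasing in this order. Put
\[
M(b)=\sum_v d(o,v)\,b_v.
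\]

If $b\ne x^G$, there are vertices $p,q$ with $d(o,p)<d(o,q)$ and $b_p<b_q$. Let $\ell$ be their perpendicular bisector, and fold towards the side $H$ containing $p$. Since $o\in H$, every $v\in H$ satisfies $d(o,v)<d(o,v')$. Hence
\[
M(b)-M(b^*)
=\sum_{v\in H:\;b_v<b_{v'}}\bigl(d(o,v')-d(o,v)\bigr)(b_{v'}-b_v)>0,
\]
because all terms are positive and the term $v=p$ is present. So every arrangement other than $x^G$ has a fold with strictly smaller $M$. There are only finitely many arrangements, so repeating this step must reach $x^G$.
\end{proof}

With both lemmas established, Theorems~\ref{thm:convex} and~\ref{thm:main} are proved.

\end{document}
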